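\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}

\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[On combinatorial types of smooth polytopes]
{On combinatorial types of smooth\\ polytopes and a question of Ewald}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is NP-complete to decide whether a simple $3$-polytope is combinatorially equivalent to a smooth lattice polytope.
This determines the complexity of Ewald's realization problem in dimension three.
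\end{abstract}

\maketitle

\section{Introduction}

Take a simple lattice polytope in $\RR^d$, for instance the unit cube.
It is called \emph{smooth}, or \emph{Delzant}, if the primitive edge directions at each vertex form a basis of $\ZZ^d$. Such polytopes describe the smooth projective toric varieties.
In 1986, Ewald asked which face lattices of simple polytopes are realized by smooth polytopes (see \cite[Question 1.2]{HH}).
Every polygon has a smooth realization. In the next dimension we prove:

\begin{theor}[Thm.\ \ref{thm:main}]
It is NP-complete to decide whether a simple $3$-polytope, given by its graph, is combinatorially equivalent to a smooth polytope.
This remains true for polytopes without triangular faces.
\end{theor}

\noindent
So Steinitz's theorem should not be expected to have a smooth analogue.
No criterion for smooth realizability can be tested in polynomial time unless $\mathrm{P}=\mathrm{NP}$, and there is no complete system of efficiently verifiable obstructions unless $\mathrm{NP}=\mathrm{coNP}$.

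One combinatorial type may carry infinitely many unimodular fans, so it is not obvious that the problem is even decidable.
Membership in NP comes from a smooth counterpart of the quantitative Steinitz theorem of Onn and Sturmfels \cite{OS}:

\begin{theor}[Thm.\ \ref{thm:small}]
Every smooth $3$-polytope with $n$ facets is combinatorially equivalent to a smooth lattice polytope whose vertex coordinates have $n^{O(1)}$ digits.
\end{theor}

The earlier results on Ewald's question are either necessary or sufficient conditions.
Simple $d$-polytopes with at most $d+2$ facets have smooth realizations by Kleinschmidt \cite{Kl}, whereas the duals of cyclic $4$-polytopes with at least seven vertices have none by Gretenkort, Kleinschmidt and Sturmfels \cite{GKS}.
In dimension three, Delaunay \cite{De} deduced from Reid's toric Mori theory \cite{Re} that a smooth polytope has a triangular or a quadrilateral face.
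Other proofs were given by Ayzenberg \cite{Ay} and by Haase and Huang \cite{HH}, who also realize all types with at most nine facets.
For complete fans which need not come from polytopes, Suyama \cite{Su} realized every type with at most $18$ rays. His question whether all types occur in this way is not answered here.

Our reduction starts from the argument behind Delaunay's theorem: a smooth polytope without triangles is a prism or an edge truncation of a smaller smooth polytope.
A quadrilateral can be undone in two ways, and we show that these choices can encode a Boolean formula.
The delicate point is that no sequence of choices may create a triangle too early, since removing a triangle can destroy smoothness.
For the upper bound, we cut the normal fan into pieces of controlled arithmetic size and glue them together again with small shears.

We recall truncations and contractions in Section \ref{sec:contr} and construct small realizations in Section \ref{sec:small}.
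Section \ref{sec:circ} uses no geometry; it translates planar satisfiability into a scheduling problem.
In Section \ref{sec:bands} we turn this problem into a polytope and conclude.

\section{Contractions of smooth polytopes}\label{sec:contr}

\begin{defin}
A simple polytope $P\subset\RR^3$ with rational facet normals is \emph{smooth} if the primitive inner normals of the three facets at each vertex form a basis of $\ZZ^3$.
We identify the facets with these normals, and write $R$ for the set of normals and $\Sigma$ for the normal fan.
Functions $\psi:R\to\RR$ are extended to $\RR^3$ linearly on each cone of $\Sigma$, and
\[ P_\psi:=\{m\in\RR^3 \mid \langle m,v\rangle+\psi(v)\ge 0 \text{ for all } v\in R\}. \]
Let $e=uv$ be the edge between two facets $u,v$, and let $c,d$ be the facets at its two ends. Then $c+d=\alpha u+\beta v$ for some $\alpha,\beta\in\ZZ$, and we put
\[ r_e:=[c]+[d]-\alpha[u]-\beta[v]\in\RR^R. \]
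\end{defin}

\begin{remar}\label{rem:ample}
The polytope $P_\psi$ has normal fan $\Sigma$ if and only if $\psi$ is strictly convex across every wall, i.e.\ $\langle\psi,r_e\rangle>0$ for all $e$. In this case $\langle\psi,r_e\rangle$ is the lattice length of $e$ (see \cite{Fu}).
Since $\psi$ can be chosen integral, it does not matter for Ewald's question whether the vertices are required to be lattice points.
\end{remar}

\begin{defin}
A \emph{map} is the boundary of a simple $3$-polytope, viewed as a decomposition of the sphere into polygons, its \emph{faces}. It is \emph{smooth} if it is isomorphic to the boundary of a smooth polytope.

\emph{Truncating} an edge replaces it by a quadrilateral, and truncating a vertex replaces it by a triangle.
The inverse of an edge truncation is a \emph{contraction}: a quadrilateral disappears, two opposite neighbours become adjacent, and the other two lose one side each.
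Thus there are two ways to contract a quadrilateral.
\end{defin}

\begin{remar}\label{rem:trunc}
Truncations preserve smoothness. The normal of the new facet is the sum of the normals of the facets containing the edge or vertex.
\end{remar}

The following partial converse is contained in the known proofs of Delaunay's theorem. We include the argument since we need this precise form.

\begin{propo}[Compare \cite{Re}, \cite{De}, \cite{Ay}, \cite{HH}]\label{prop:mori}
A smooth map which has no triangle and is not a prism has a contraction which is a smooth map.
\end{propo}
\begin{proof}
By Remark \ref{rem:ample}, the $r_e$ generate a pointed cone.
The function with value $1$ on $R$ is positive outside the origin, hence not concave. So some $r_e$ has positive coordinate sum, and we may choose such an $r_e$ on an extremal ray.
Then $\alpha+\beta\le 1$, say $\beta\le 0$.

Let $v_0=v$, $v_1=c,\ldots,v_{k-1}=d$ be the neighbours of $u$ in cyclic order, where $k\ge4$.
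Let $\mu$ be the linear form with $\mu(u)=\mu(v_1)=0$ and $\mu(v_0)=-1$.
Then $\mu(v_{k-1})=-\beta\ge0$. Since the $v_i$ form a complete fan modulo $u$, we get $\mu(v_i)>0$ for $2\le i\le k-2$.
The boundary of the polygon $u$ closes up, which gives $\sum_i\mu(v_i)r_{uv_i}=0$, i.e.
\[ r_e=\sum_{i\ge2}\mu(v_i)\,r_{uv_i}. \]
By extremality, $r_{uv_2}$ is proportional to $r_e$, and the coefficient of $[v_1]$ shows that they are equal.
But $r_{uv_2}$ involves $[v_3]$ and does not involve $[v_0]$. Hence
\begin{equation}\label{eq:quad}
k=4,\qquad \beta=0,\qquad r_{uv_2}=r_e.
\end{equation}

If $\alpha\le0$, then the same argument applies to $v$ and gives $r_e=[c]+[d]$.
It then applies to both faces at every edge with this vector. We obtain a closed ring of quadrilaterals adjacent to $c$ and $d$, so the map is a prism.

Therefore $\alpha=1$ and $u=c+d$.
Replace the four maximal cones containing $u$ by the unimodular cones spanned by $c,d,v_0$ and by $c,d,v_2$.
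An edge whose vector is a positive multiple of $r_e$ lies on $u$ and ends at $c$ and $d$, so it is $uv_0$ or $uv_2$.
Thus there is a $\psi$ which vanishes on $r_e$ and is positive on the vectors of all edges other than these two.
It is linear on the two new cones and strictly convex across all walls of the new fan. This fan is therefore the normal fan of a smooth polytope, whose map is a contraction of $u$.
\end{proof}

\section{Small realizations}\label{sec:small}

In this section $P=P_\psi$ is a smooth polytope with $n$ facets, and
\[ d_m(x):=\langle m,x\rangle+\psi(x)\qquad (m,x\in\RR^3). \]
We call a number or vector \emph{small} if its absolute value is at most $2^{p(n)}$, for a polynomial $p$ independent of $P$.

\subsection{The core}

\begin{lemma}\label{lem:vol}
If $d_m(v)\ge s>0$ for all $v\in R$, then for all $v_1,v_2,v_3\in R$,
\[ |\det(v_1,v_2,v_3)|\le 2n\,s^{-3}\,d_m(v_1)\,d_m(v_2)\,d_m(v_3). \]
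\end{lemma}
\begin{proof}
The convex set $\{x\mid d_m(x)\le s\}$ contains $0$ and the points $sv_i/d_m(v_i)$.
It is contained in the union of the $2n-4$ simplices spanned by $0$ and the generators of a maximal cone. Each of these has volume $1/6$.
\end{proof}

\begin{defin}[Compare \cite{DHNP}]
Let
\[ \hat P:=\{(m,s)\in\RR^4\mid s\ge 0,\ d_m(v)\ge s\text{ for all }v\in R\}. \]
Rescale $\psi$ so that the maximum of $s$ on $\hat P$ is $1$. The \emph{core} of $P$ is the polytope $Q:=\{m\mid (m,1)\in\hat P\}$; it has dimension at most two.
We say that $v\in R$ is \emph{tight} at $(m,s)$ if $d_m(v)=s$, and we put $H:=(6n)^{n^2}$.
\end{defin}

\begin{lemma}\label{lem:near}
For every maximal cone $\sigma$ of $\Sigma$ there is a vertex $q(\sigma)$ of $Q$ such that $d_{q(\sigma)}(v)\le H$ for the three generators $v$ of $\sigma$.
\end{lemma}
\begin{proof}
The $4$-polytope $\hat P$ has at most $n+1$ facets, hence at most $n^2$ vertices by the upper bound theorem.
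Start at the vertex with $s=0$ which corresponds to $\sigma$. Follow edges along which $s$ strictly increases until a vertex $(q(\sigma),1)$ is reached.

The line through the $i$-th edge is cut out by three independent equations $d_m(u)=s$, $u\in B_i$. As $s$ is not constant on it, $B_i$ is a basis of $\RR^3$. The set $B_1$ consists of the generators of $\sigma$.
All elements of $B_i\cup B_{i+1}$ are tight at a common point with $s>0$. By Lemma \ref{lem:vol} and Cramer's rule, the change of basis has entries of absolute value at most $2n$.

So the coordinates of $v\in B_1$ in the basis $B_i$ have absolute sum at most $(6n)^{i-1}\le H$.
Along each edge, $d_m(v)$ therefore grows at most $H$ times as fast as $s$, and it starts at $0$.
\end{proof}

\begin{lemma}\label{lem:step}
If $q,\tilde q$ are the ends of an edge of $Q$ of lattice length $\ell$, then $d_{\tilde q}(v)\le(1+2n\ell)\,d_q(v)$ for all $v\in R$.
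\end{lemma}
\begin{proof}
Write $\tilde q=q+\ell e$ with $e$ primitive. Two independent $v',v''\in R$ are tight along the edge, and $\det(v',v'',\cdot)$ is a nonzero integer multiple of $\langle e,\cdot\rangle$.
So $|\langle e,v\rangle|\le 2n\,d_q(v)$ by Lemma \ref{lem:vol}.
\end{proof}

Assume for a moment that $Q$ is a polygon.
The normals which are tight on all of $Q$ are orthogonal to $Q$. By the maximality of $s$ they form a pair $w,-w$.
Write $\bar x$ for the image of $x$ in $\RR^3/\RR w$.
Let $u_1,\ldots,u_k\in\ZZ^3/\ZZ w$ be the primitive inner edge normals of $Q$ in cyclic order, and let $\ell_j$ be the lattice length of the $j$-th edge.
Choose $v_j\in R\setminus\{\pm w\}$ tight along this edge. Then $\bar v_j$ is a positive multiple of $u_j$, and Lemma \ref{lem:vol} gives
\begin{equation}\label{eq:consec}
1\le|\det(u_j,u_{j+1})|\le|\det(w,v_j,v_{j+1})|\le 2n.
\end{equation}
Hence the $u_j$ belong to a complete unimodular plane fan with at least four and at most $2n^2$ rays.
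In suitable coordinates, such a fan arises from $(1,0),(0,1),(-1,0),(a,-1)$, $a\ge0$, by repeatedly inserting the sum of two adjacent vectors \cite[Sec.\ 2.5, 2.6]{Fu}.
With $M:=2^{2n^2}$, every $u_j\ne(\pm1,0)$ is therefore
\begin{equation}\label{eq:uplow}
\text{\emph{upper}: } (x,y)\qquad\text{or}\qquad\text{\emph{lower}: } (x+ay,-y),
\end{equation}
where $|x|\le M$ and $1\le y\le M$. We call $Q$ \emph{sheared} if
\[ a>2M^2+2n(1+2nH). \]

\begin{lemma}\label{lem:summand}
The core $Q$ has a Minkowski summand $Q'$ such that:
\begin{enumerate}
\item Every edge of $Q'$ has lattice length at least $H$.
\item Every edge of $Q$ which does not correspond to an edge of $Q'$ has small lattice length.
\item If $Q$ is a sheared polygon, then the edges with normals $(1,0)$ and $(-1,0)$ exist and correspond to edges of $Q'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\dim Q\le1$, take $Q'=Q$ or a point. So let $Q$ be a polygon.
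The extremal rays of the cone $\{\ell\in\RR^k_{\ge0}\mid\sum\ell_ju_j=0\}$ correspond to triangles and segments. Hence $Q$, and each of its summands, is a sum of at most $n$ triangles and segments with normals among the $u_j$.

If $Q$ is not sheared, let $Q'$ be the sum of those terms whose edges all have length at least $H$.
The $u_j$ are small, so the ratio of two edge lengths in one term is small. Thus all edges of the omitted terms are small.

Now let $Q$ be sheared. The determinant of an upper and a lower vector has absolute value at least $a-2M^2>2n$.
By \eqref{eq:consec} they cannot be consecutive, so both $(1,0)$ and $(-1,0)$ occur among the $u_j$.
If $u_j$ is one of these two, then Lemmas \ref{lem:vol} and \ref{lem:step} give
\[ a-2M^2\le|\det(w,v_{j-1},v_{j+1})|\le 2n(1+2n\ell_j), \]
so $\ell_j>H$. Split off the segment of length $H$ with normals $(\pm1,0)$, and decompose the rest into triangles and segments.
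Let $Q'$ be the sum of the first segment and of all terms whose edges all have length at least $H$.

It remains to check (2). The linear form $(x,y)\mapsto x+(M+1)y$ is positive on every $u_j\neq(-1,0)$.
So each term is either a segment with normals $(\pm1,0)$, or a triangle whose normals are $(-1,0)$, an upper vector $(x,y)$ and a lower vector $(x'+ay',-y')$.
The edge lengths of such a triangle are $\lambda D,\lambda y',\lambda y$ in this order, with $\lambda>0$ and an integer $D\ge1$.
If it is omitted, then $\lambda<H$, and its last two edges are shorter than $MH$.
\end{proof}

\subsection{Cutting and gluing}

\begin{defin}
For a vertex $q'$ of $Q'$, the cone of all $x\in\RR^3$ with $\langle m-q',x\rangle\ge0$ for all $m\in Q'$ is called the \emph{piece} of $q'$.
\end{defin}

The pieces cover $\RR^3$ and have disjoint interiors.

\begin{lemma}\label{lem:pieces}
Every piece is a union of maximal cones of $\Sigma$. Any three elements of $R$ in one piece have small determinant.
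\end{lemma}
\begin{proof}
Write $Q=Q'+Q''$ and $q(\sigma)=q'+q''$ with vertices $q',q''$. Let $e$ be the primitive direction of an edge leaving $q'$. Then $q(\sigma)+He\in Q$, so for a generator $v$ of $\sigma$,
\[ 1\le d_{q(\sigma)+He}(v)\le H+H\langle e,v\rangle. \]
The integer $\langle e,v\rangle$ is thus nonnegative, and $\sigma$ lies in the piece of $q'$. This proves the first claim.

The vertices of $Q$ belonging to the same $q'$ are joined by paths of at most $n$ edges of small length. Fix one such vertex $q$.
By Lemmas \ref{lem:near} and \ref{lem:step}, $d_q(v)$ is small for every $v\in R$ in the piece of $q'$. Now apply Lemma \ref{lem:vol}.
\end{proof}

\begin{theor}\label{thm:small}
Every smooth $3$-polytope with $n$ facets is combinatorially equivalent to a smooth lattice polytope whose vertex coordinates have $n^{O(1)}$ digits.
\end{theor}
\begin{proof}
We construct a homeomorphism $\Phi$ of $\RR^3$ which agrees with an element of $\mathrm{GL}_3(\ZZ)$ on each piece, and such that all $\Phi(v)$, $v\in R$, are small.

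If $Q'$ is a point, map the generators of one maximal cone to the standard basis $e_1,e_2,e_3$.
If $Q'$ is a segment, then the pieces are two half spaces. Choose maximal cones with generators $u,v,c$ and $u,v,d$ which meet in the separating plane, and map $u,v,c,d$ to $e_1,e_2,e_3,-e_3$.
In both cases the images are small by Lemma \ref{lem:pieces}.

Let $Q'$ be a polygon, with pieces $N_i$; all of them contain $\RR w$.
If $Q$ is not sheared, let $\theta$ be the identity of $\RR^3/\RR w$. Otherwise put $\theta(x,y)=(x,y)$ for $y\ge0$ and $\theta(x,y)=(x+ay,y)$ for $y\le0$.
By Lemma \ref{lem:summand}(3), $\theta$ is linear on each $\bar N_i$, and by \eqref{eq:uplow} all $\theta(u_j)$ are small.

Let $v$ be a generator of $\sigma$ and let $u_j,u_{j+1}$ be the edge normals at $q(\sigma)$.
Then $|\det(\bar v,u_j)|\le|\det(w,v,v_j)|\le2nH$, and likewise for $u_{j+1}$.
So $\bar v$ is a combination of $u_j,u_{j+1}$ with small coefficients. The three vectors lie in the same $\bar N_i$, hence $\theta(\bar v)$ is small.

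For the third coordinate, choose in each $N_i$ a maximal cone having $w$ as a generator. Let $\tau_i(x)$ be the coefficient of $w$ when $x$ is written in its generators.
By Lemma \ref{lem:pieces}, $\tau_i$ is small on $R\cap N_i$.
We look for integral linear forms $\mu_i$ on $\RR^2$ such that
\begin{equation}\label{eq:glue}
\tau_i(v)+\mu_i(\theta(\bar v))=\tau_j(v)+\mu_j(\theta(\bar v))\quad\text{for all } v\in R\cap N_i\cap N_j.
\end{equation}
A solution exists. Indeed, if $\tau$ is an integral form with $\tau(w)=1$, then $\tau-\tau_i$ vanishes on $w$, so on $N_i$ it has the form $\mu_i(\theta(\bar x))$.
The linear Diophantine system \eqref{eq:glue} has polynomial size, hence it has a small solution \cite[Ch.\ 5]{Sch}. Put
\[ \Phi(x):=\big(\theta(\bar x),\ \tau_i(x)+\mu_i(\theta(\bar x))\big)\qquad\text{for }x\in N_i. \]
This is well defined by \eqref{eq:glue}, and it maps each line $x+\RR w$ bijectively onto the vertical line over $\theta(\bar x)$. So $\Phi$ has the required properties.

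In all three cases, $\Phi(\Sigma)$ is a complete unimodular fan of the same combinatorial type as $\Sigma$.
The images of the pieces are the preimages of the maximal cones of a complete fan of dimension at most two. Such a fan is polytopal, so there is a convex function $h$ whose domains of linearity are exactly these images.
For large $C$, the function $\psi\circ\Phi^{-1}+Ch$ is strictly convex across all walls of $\Phi(\Sigma)$.
Thus the inequalities of Remark \ref{rem:ample} for $\Phi(\Sigma)$ are solvable. They are homogeneous with small coefficients, so they have a small integral solution \cite[Ch.\ 10]{Sch}. This solution defines the required lattice polytope.
\end{proof}

\section{Circuits}\label{sec:circ}

\begin{defin}
A \emph{circuit} is a directed multigraph without loops, embedded in the sphere, together with one additional half arc, the \emph{target}, which leaves one of the nodes.
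At every node, one corner between consecutive arcs is distinguished.

A \emph{setting} chooses one of the two senses of rotation at every node. Starting from the distinguished corner, this orders the arcs at the node linearly.
Given a setting, arcs \emph{fire} in rounds $1,2,\ldots$: an arc $f$ leaving a node $\gamma$ fires in the first round before which all arcs that enter $\gamma$ and precede $f$ have fired.
The target is treated like any other arc.
\end{defin}

\begin{examp}
At a node with the order (in, out, in), the setting selects the input for which the output waits.
At a node with the order (out, in, out), it selects one output which fires at once, while the other one waits for the input.
\end{examp}

Satisfiability is NP-complete for \emph{planar formulas}, i.e.\ for conjunctions of clauses with at most three literals whose incidence graph of variables and clauses is planar \cite{Li}.

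\begin{propo}\label{prop:circuit}
From a planar formula one can compute in polynomial time a circuit such that:
\begin{enumerate}
\item If the formula is satisfiable, then all arcs fire for some setting.
\item If the target fires for some setting, then the formula is satisfiable.
\end{enumerate}
\end{propo}
\begin{proof}
We make the usual normalization: eliminate unit clauses and pure literals, and replace each variable by a cycle of implications.
Then every clause has two or three literals, and every variable occurs three times, with both signs.

Divide the edges at each vertex of the incidence graph into two nonempty \emph{sides}, by sign at a variable and arbitrarily at a clause.
As in constraint logic \cite{HD}, we pass to orientations.
Call an orientation of the edges \emph{good} if each clause has an edge pointing to it, and each variable has a side all of whose edges point to it.
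An edge pointing to a clause stands for a true literal, so a good orientation exists if and only if the formula is satisfiable.
This is not affected by subdividing an edge, if the new vertex is treated as a clause with two edges.

Draw a simple directed curve $\Lambda$ which passes through every vertex, separating its two sides, and which otherwise crosses the edges transversally and polynomially often.
For example, visit the vertices of a straight line drawing from left to right and twist the curve near each vertex.
At each vertex having a side with two edges, push a thin finger of $\Lambda$ across these two edges, starting immediately after the vertex and staying close to it.
Then subdivide the edges at all crossings with $\Lambda$.
Now $\Lambda$ orders the vertices as $\nu_1,\ldots,\nu_r$, and because of the fingers,
\begin{equation}\label{eq:later}
\text{every edge is alone on its side at its later end.}
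\end{equation}

The circuit has the following nodes and arcs.
\begin{itemize}
\item Each $\nu_i$ is a node. Two parallel arcs run along $\Lambda$ from $\nu_i$ to $\nu_{i+1}$, and the target leaves $\nu_r$ along $\Lambda$.
\item The middle of each edge is a node with one arc to each end. It receives a \emph{release arc} from its later end $\nu_i$, drawn along the edge. By \eqref{eq:later}, this arc can leave $\nu_i$ between the edge and the outgoing part of $\Lambda$. The order at the middle node is (out, in, out).
\item At a clause having a side with two edges, the two arcs from this side are redirected to an auxiliary node, which sends one arc to the clause. Its order is (in, out, in).
\end{itemize}
The distinguished corner at $\nu_i$ is the one through which $\Lambda$ arrives, so for $i>1$ it lies between the two arcs from $\nu_{i-1}$.
The order at $\nu_i$ is therefore: an arc from $\nu_{i-1}$, the inputs from one side, all outputs, the inputs from the other side, an arc from $\nu_{i-1}$.

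(1) Take a good orientation. At each middle node, put the arc to the head of the edge first.
At each $\nu_i$ and each auxiliary node, begin with a side or an edge which witnesses that the orientation is good, if there is one.
By induction on $i$, the outputs of all $\nu_i$ fire. These include the release arcs, so the second outputs of the middle nodes fire too. Then so do the outputs of all auxiliary nodes.

(2) All outputs of $\nu_i$ fire in the same round $T_i$, and $T_1<\ldots<T_r<\infty$ since the target fires.
Orient each edge in the direction of the first output of its middle node.
For an edge at $\nu_i$, the second output fires after the release arc, hence after round $T_i$.
But the inputs from the first side of $\nu_i$ fire before round $T_i$. So they come from first outputs, possibly through an auxiliary node. This means that the orientation is good at $\nu_i$.
\end{proof}

\section{Polytopes from circuits}\label{sec:bands}

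\subsection{A honeycomb with one quadrilateral}

Let $k\ge6$ and $N>2k$. Start with a prism with top $t$, bottom $t'$ and side faces $v_1,\ldots,v_{k-1}$.
Truncate the edge $t'v_{k-1}$. Then truncate the edge $v_{k-1}v_1$, and call this second new face $v_k$.
Now $t$ is surrounded by $v_1,\ldots,v_k$, and all faces except possibly $v_2,\ldots,v_k$ have at least five sides.

For $i=k+1,\ldots,N$, truncate the edge $tv_{i-k}$ and call the new face $v_i$. This step adds a side to $v_{i-1}$ and to $v_{i-k+1}$. Let $B$ be the resulting map.

\begin{remar}\label{rem:B}
The map $B$ arises from a tetrahedron by truncations.
The face $v_N$ is a quadrilateral, and all other faces have at least five sides.
For $k<j\le N-k$, the face $v_j$ is a hexagon with neighbours $v_{j\pm1},v_{j\pm(k-1)},v_{j\pm k}$. These hexagons form a honeycomb on a cylinder.
\end{remar}

Given a circuit, we draw it in this honeycomb.
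Replace each node by a tree with degrees at most three, having one branch for each arc and one for the distinguished corner.
Take an orthogonal grid drawing of the resulting plane graph with the target in the outer face \cite{Ta}. Magnify it by a constant, replace its lines by chains of hexagons, and prolong the chain of the target to $v_{N-k}$.
For $k$ and $N$ of polynomial size, this yields in polynomial time:
\begin{enumerate}
\item For every node $\gamma$, a disc $D_\gamma$ consisting of at least two hexagons, with boundary cycle $C_\gamma$. A vertex of $C_\gamma$ is \emph{inward} or \emph{outward} according to the direction of its third edge.
\item For every arc $\gamma\to\delta$, a common edge of $C_\gamma$ and $C_\delta$, its \emph{contact edge}. The discs have no other points in common.
\item For the target, the \emph{exit edge} $v_{N-k}v_N$ on the cycle of its node.
\item For the distinguished corner at $\gamma$, a \emph{switch edge} on $C_\gamma$ with one outward and one inward end.
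\end{enumerate}
These special edges appear on $C_\gamma$ in the cyclic order given by the circuit.
We may assume that they have pairwise distance at least $10$, and that each switch edge has distance at least $10$ from the other discs and from all faces outside the honeycomb.
The ends of a contact edge are then outward for both cycles.

\subsection{Bands}

We line each disc with a ring of faces, most of which are pentagons. Rings of pentagons also occur in Suyama's construction of complete fans \cite{Su}.

\begin{defin}\label{def:G}
Put one \emph{mark} of $\gamma$ in the interior of each edge of $C_\gamma$, with two exceptions.
The switch edge gets no mark. The contact edge of an arc $\gamma\to\delta$ gets two marks of $\gamma$, the \emph{tail marks}, and the mark of $\delta$, the \emph{head mark}, lies between them.

Draw a curve parallel to $C_\gamma$ just inside $D_\gamma$, and erase the parts of the inward edges between it and $C_\gamma$. Cut this annulus by a rung at every mark of $\gamma$.
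Let $p$ be the outward and $p'$ the inward end of the switch edge.
Draw one more rung from $p$ to the point where the inward edge of $p'$ now ends, and replace its two four-valent ends by quadrilaterals $x,x'$ (Fig.\ \ref{fig:band}).

The faces in the annulus other than $x,x'$ are the \emph{cells} of the \emph{band} of $\gamma$. The two cells at the last rung are hexagons, which we call $A,A'$.
Let $G$ be obtained from $B$ by inserting all bands.
\end{defin}

All vertices of $G$ are trivalent and any two faces share at most one edge, so $G$ is a map by Steinitz's theorem.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \s in {1,-1}{
 \begin{scope}[yscale=\s]
 \draw[very thick] (-1,1.2)--(0,0)--(4,0)--(5,1.2);
 \draw (-0.6,1.5)--(0.25,0.5)--(3.75,0.5)--(4.6,1.5);
 \draw (-0.6,0.72)--(-0.22,1.05);
 \draw (4.6,0.72)--(4.22,1.05);
 \end{scope}}
\draw (1,0)--(1,0.5) (3,0)--(3,0.5) (2,0)--(2,-0.5);
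\foreach \i in {1,2,3} \fill (\i,0) circle (0.07);
\node at (2,1.1) {$D_\gamma$};
\node at (2,-1.1) {$D_\delta$};
\begin{scope}[shift={(6.5,-0.6)}]
\draw[very thick] (0,0)--(1.6,0) (2.4,0)--(4,0);
\draw (0,1.2)--(1.6,1.2) (2.4,1.2)--(4,1.2);
\draw (1.6,0)--(2,0.35)--(2.4,0)--(2,-0.35)--cycle;
\draw (1.6,1.2)--(2,1.55)--(2.4,1.2)--(2,0.85)--cycle;
\draw (2,0.35)--(2,0.85) (2,-0.35)--(2,-0.9) (2,1.55)--(2,2.1);
\draw (0.4,0)--(0.4,1.2) (3.6,0)--(3.6,1.2);
\node at (2,0) {\small $x$};
\node at (2,1.22) {\small $x'$};
\node at (1.1,0.6) {$A$};
\node at (2.9,0.6) {$A'$};
\node at (4.4,0) {$C_\gamma$};
\end{scope}
\end{tikzpicture}
\caption{The bands at the contact edge of an arc $\gamma\to\delta$ (left) and at a switch edge (right).\label{fig:band}}
\end{figure}

\begin{defin}
The band of $\gamma$ may be in the following states.
\begin{itemize}
\item \emph{Closed}: it is as in $G$, except that $x$, $x'$ or both may have been contracted.
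\item \emph{Jammed}: it is as in $G$, but without $x,x'$ and their rung, so that $A,A'$ form one cell.
\item \emph{Open}: a direction of $C_\gamma$ has been chosen. Let $m_1,\ldots,m_r$ be the marks of $\gamma$ in this direction, starting from the switch edge, and add a mark $m_{r+1}$ between the switch edge and $m_1$.
For some $i<j\le r+1$, only the marks
\[ m_i,\ m_j,\ m_{j+1},\ldots,m_{r+1} \]
remain. The band runs from $m_i$ to $m_{r+1}$, tapers to a point at both ends, and has rungs at the remaining marks in between. Elsewhere $D_\gamma$ is restored.
We require that the \emph{first cell} $[m_i,m_j]$ covers at most one entire edge of $C_\gamma$ other than the switch edge.
\item \emph{Gone}: no mark of $\gamma$ remains and $D_\gamma$ is restored, except that the switch edge may be flipped.
\end{itemize}
A \emph{position} is a decomposition of the sphere in which every band is in one of these states, and in which the head mark of an arc remains whenever both of its tail marks remain.
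\end{defin}

Each cell lies along an interval of $C_\gamma$. Its \emph{weight} is the number of vertices of $B$ and of remaining marks of other nodes in the interior of this interval. Its number of sides is
\begin{equation}\label{eq:sides}
\text{weight}+2+\text{number of adjacent cells of the same band}.
\end{equation}
For $A$ and $A'$ this needs a convention. Contracting $x$ removes a side from one of them, and $p$ then counts for the other one. The same applies to $x'$ and $p'$.
So $A,A'$ have at least five sides until both $x,x'$ are contracted, and \eqref{eq:sides} holds from then on.

\begin{lemma}\label{lem:old}
In a position in which the mark on the exit edge remains, every face of $B$ has at least five sides.
\end{lemma}
\begin{proof}
The four faces around a flipped switch edge meet no band and have five or seven sides. Let $F$ be any other face of $B$.
Call a vertex of $F$ in $B$ \emph{hidden by $\gamma$} if the band of $\gamma$ runs past it and both edges of $F$ at this vertex lie on $C_\gamma$.
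A vertex which is not hidden still gives at least one vertex of $F$.

Consider a maximal run of $h$ consecutive vertices of $F$ hidden by $\gamma$. They lie on $h+1$ edges of $F$.
A remaining mark of $\gamma$ on one of these edges gives a new vertex of $F$. This is clear if $F\subset D_\gamma$; otherwise the hidden vertices are inward, so the edges are not contact edges and no other band lies in between.
Among the $h+1$ edges, only the switch edge and at most one further edge can be without a remaining mark.

So the run does not lower the number of sides of $F$ unless it involves the switch edge, and in that case it lowers it by at most one. Different runs use different marks.
A face with a switch edge is a hexagon of $B$ and has only one such edge.
Finally, $v_N$ has no hidden vertex and gains a vertex from the mark on the exit edge.
\end{proof}

\begin{lemma}\label{lem:moves}
A position in which the mark on the exit edge remains has no triangle. Its contractions are the following, and they all lead to positions:
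\begin{enumerate}
\item One of the quadrilaterals $x,x'$ of a closed band is contracted.
\item A closed band in which $A$ or $A'$ has weight $0$ becomes jammed, or it becomes open with all marks remaining and with the other one of $A,A'$ as its last cell.
\item An open band whose first cell has weight $1$ loses $m_i$ or loses $m_j$.
\item An open band with $i=r$ is gone, with or without a flip.
\end{enumerate}
Moreover, the head mark of an arc can only be lost after one of its tail marks.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:old}, only cells and the faces $x,x'$ need to be considered.
Apart from $A,A'$, the only cells containing no vertex of $B$ are those between two tail marks, and these contain the head mark.
So all cells other than $A,A'$ have positive weight.
The last cell of an open band contains $p$ and $p'$. If it is the only cell, then it has weight $2$ for $i=r$ and weight at least $3$ for $i<r$.

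By \eqref{eq:sides} there is no triangle, and the quadrilaterals are exactly the faces named in (1)--(4).
In (2) and (3), one of the two contractions merges the quadrilateral with an adjacent cell, and the other one removes it from the band.
In (4), the neighbours of the quadrilateral are the four faces around the switch edge, so the two contractions restore this edge or its flip.
A cell of weight $1$ covers no entire edge, so the requirement on the first cell is preserved in (3).

A head mark can only be lost in (3), as an end of a cell of weight $1$.
This cell contains an end of the contact edge, so the tail mark between that end and the head mark was lost before.
This proves the last claim, and shows that the result is a position.
\end{proof}

\subsection{The reduction}

\begin{propo}\label{prop:yes}
If all arcs fire for some setting, then $G$ arises from $B$ by edge truncations.
\end{propo}
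\begin{proof}
Use (1) and (2) of Lemma \ref{lem:moves} to open every band in the direction given by the setting.
Then, as long as possible, remove a first cell of weight $1$ from its band by deleting $m_i$, or remove the only cell of a band without a flip.
These steps are contractions, also after the mark on the exit edge is lost, and no two cells are ever merged.

Suppose that a band is left at the end. Its first cell has weight at least $2$ and is not its last cell, so it contains a tail mark of an entering arc.
Among all arcs with a remaining tail mark, let $f$ be one which fires first, and let $\gamma$ be its tail.
The band of $\gamma$ is left, so its first cell contains a tail mark of an arc $e$ entering $\gamma$.
The remaining tail mark of $f$ lies further along this band. Hence $e$ precedes $f$ and fires before it, a contradiction.
Thus we arrive at $B$.
\end{proof}

\begin{propo}\label{prop:no}
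If $G$ is smooth, then the target fires for some setting.
\end{propo}
\begin{proof}
As long as the mark on the exit edge remains, a position has no triangle and is not a prism, by Lemmas \ref{lem:old} and \ref{lem:moves}.
So Prop.\ \ref{prop:mori} can be applied repeatedly, starting from $G$, until this mark is lost. This must happen because the number of faces decreases.
Choose the setting given by the directions in which the bands have been opened, and choose arbitrarily at the other nodes.

We claim that an arc $f$ fires if one of its tail marks has been lost. Here the mark on the exit edge counts as a tail mark of the target.
We use induction along the sequence of contractions.
Let $\gamma$ be the tail of $f$. At the moment of its loss, the mark is an end of the first cell of the band of $\gamma$, and this cell has weight $1$.

Let $e$ be an arc which enters $\gamma$ and precedes $f$.
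If the head mark of $e$ still remained, it would be the other end of the first cell. This is impossible, since special edges are far apart and the weight is $1$.
So the head mark of $e$ was lost earlier, and by Lemma \ref{lem:moves} so was one of its tail marks.
By induction $e$ fires. As this holds for all such $e$, the arc $f$ fires.
\end{proof}

\begin{theor}\label{thm:main}
It is NP-complete to decide whether a simple $3$-polytope, given by its graph, is combinatorially equivalent to a smooth polytope.
This remains true for polytopes without triangular faces.
\end{theor}
\begin{proof}
The realization in Thm.\ \ref{thm:small} is a certificate which can be checked in polynomial time.

Given a planar formula, construct the circuit of Prop.\ \ref{prop:circuit} and then the map $G$ of Def.\ \ref{def:G}. This takes polynomial time, and $G$ has no triangle.
If the formula is satisfiable, then $G$ is smooth by Prop.\ \ref{prop:yes} and Remarks \ref{rem:trunc} and \ref{rem:B}.
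If $G$ is smooth, then the formula is satisfiable by Prop.\ \ref{prop:no} and Prop.\ \ref{prop:circuit}(2).
\end{proof}

\begin{corol}
\leavevmode
\begin{enumerate}
\item For every fixed $d\ge3$, it is NP-hard to decide whether a simple $d$-polytope is combinatorially equivalent to a smooth polytope.
\item It is NP-complete to decide whether a simple $3$-polytope arises from a tetrahedron by truncating vertices and edges.
\end{enumerate}
\end{corol}
\begin{proof}
For (1), multiply by a $(d-3)$-cube; products and faces of smooth polytopes are smooth.
For (2), a sequence of truncations is a certificate. The map $G$ has such a sequence if the formula is satisfiable, and otherwise it is not even smooth.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ay}
A.~Ayzenberg, \emph{Toric manifolds over 3-polytopes}, arXiv:1607.03377.

\bibitem{De}
C.~Delaunay, \emph{On hyperbolicity of toric real threefolds}, Int. Math. Res. Not. (2005), no.~51, 3191--3201.

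\bibitem{DHNP}
S.~Di~Rocco, C.~Haase, B.~Nill, and A.~Paffenholz, \emph{Polyhedral adjunction theory}, Algebra Number Theory \textbf{7} (2013), 2417--2446.

\bibitem{Fu}
W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem{GKS}
J.~Gretenkort, P.~Kleinschmidt, and B.~Sturmfels, \emph{On the existence of certain smooth toric varieties}, Discrete Comput. Geom. \textbf{5} (1990), 255--262.

\bibitem{HH}
C.~Haase and K.~Huang, \emph{Smooth 3-polytopes}, arXiv:2612.37894.

\bibitem{HD}
R.~A. Hearn and E.~D. Demaine, \emph{Games, puzzles, and computation}, A K Peters, 2009.

\bibitem{Kl}
P.~Kleinschmidt, \emph{A classification of toric varieties with few generators}, Aequationes Math. \textbf{35} (1988), 254--266.

\bibitem{Li}
D.~Lichtenstein, \emph{Planar formulae and their uses}, SIAM J. Comput. \textbf{11} (1982), 329--343.

\bibitem{OS}
S.~Onn and B.~Sturmfels, \emph{A quantitative Steinitz' theorem}, Beitr\"age Algebra Geom. \textbf{35} (1994), 125--129.

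\bibitem{Re}
M.~Reid, \emph{Decomposition of toric morphisms}, Arithmetic and geometry, Vol.~II, Progr. Math., vol.~36, Birkh\"auser, 1983, pp.~395--418.

\bibitem{Sch}
A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\bibitem{Su}
Y.~Suyama, \emph{Simplicial 2-spheres obtained from non-singular complete fans}, Dal'nevost. Mat. Zh. \textbf{15} (2015), 277--288.

\bibitem{Ta}
R.~Tamassia, \emph{On embedding a graph in the grid with the minimum number of bends}, SIAM J. Comput. \textbf{16} (1987), 421--444.

\end{thebibliography}

\end{document}
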